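\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prp}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{crl}[lemma]{Corollary}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{crl*}{Corollary}
\newtheorem*{dfn*}{Definition}
\newtheorem*{clm*}{Claim}

\newcommand{\w}{\omega}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathfrak M}
\newcommand{\smm}{\mathfrak s_{mm}}
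\newcommand{\spec}{\operatorname{spec}(\smm)}
\newcommand{\Sp}{\operatorname{Sp}_\chi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\rest}{{\upharpoonright}}

\title{Spectra of ideal independence and of ultrafilter characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a set of uncountable cardinals which has a regular minimum and a maximum, is closed under singular limits, and contains the successors of its members of countable cofinality. Assuming $\GCH$, we find a cofinality preserving extension in which $\Sigma$ is exactly the set of cardinalities of maximal ideal independent families. In the same model the characters of ultrafilters on $\w$ are exactly the members of $\Sigma$ of uncountable cofinality. No large cardinals are used. The main tool is a ccc iteration which adds ultrafilters equivariantly for the action of an amenable group.

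In $\ZFC$ we show that not every set of regular uncountable cardinals with a maximum can be the spectrum of ideal independence, and that some maximal ideal independent family has a first countable ideal Mr\'owka space.
\end{abstract}

\maketitle

\section{Introduction}

A family $\A\subseteq[\w]^\w$ is \emph{ideal independent} if none of its members is almost covered by finitely many of the others. The set of cardinalities of infinite maximal ideal independent families is denoted $\spec$, and its minimum is $\smm$. Cancino, Guzm\'an and Miller \cite{CGM} proved that $\mathfrak d\le\smm$. Bardyla, Cancino-Manr\'iquez, Fischer and Switzer \cite{BCFS} proved that $\mathfrak u\le\smm$, and that any given set of uncountable cardinals can be forced to be \emph{included} in $\spec$. Their forcing gives no information on which cardinals are left out. They ask which restrictions $\ZFC$ puts on the spectrum, and whether it can be \emph{equal} to any set of regular cardinals containing the continuum \cite[Question 7.7]{BCFS}.

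A maximal ideal independent family of size $<\mathfrak c$ is essentially a discrete set of ultrafilters of small character (see Proposition~\ref{small}). So the problem is close to an older one, that of describing the \emph{character spectrum}
$$\Sp=\{\chi(\U):\U\hbox{ is a non-principal ultrafilter on }\w\}.$$
We control the two spectra together.

\begin{dfn*}
A set $\Sigma$ of uncountable cardinals is \emph{admissible} if
\begin{enumerate}
\item $\Sigma$ has a maximum, and $\min\Sigma$ is regular;
\item every singular limit point of $\Sigma$ belongs to $\Sigma$;
\item if $\kappa\in\Sigma$ and $\cf\kappa=\w$, then $\kappa^+\in\Sigma$.
\end{enumerate}
\end{dfn*}

Our main result is the following (see Theorem~\ref{main}).

\begin{thm*}
($\GCH$) For every admissible $\Sigma$ there is a cofinality preserving generic extension in which $\mathfrak c=\max\Sigma$,
$$\spec=\Sigma\qquad\hbox{and}\qquad\Sp=\{\kappa\in\Sigma:\cf\kappa>\w\}.$$
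\end{thm*}

The omission of cofinality $\w$ from $\Sp$ is necessary, by a theorem of Brendle and Shelah \cite{BrSh}.

\begin{crl*}
($\GCH$) Any set of regular uncountable cardinals with a maximum and without singular limit points can be forced to equal both $\spec$ and $\Sp$. For any set $u$ of positive integers it is consistent that, for all $n$, $\aleph_n\in\spec$ iff $\aleph_n\in\Sp$ iff $n\in u$.
\end{crl*}

For maximal almost disjoint families, theorems of this shape are due to Blass \cite{Blass} and to Shelah and Spinas \cite{ShSp}, building on Hechler \cite{Hechler}. For independent families see Fischer and Shelah \cite{FS1,FS2}. The study of $\Sp$ begins with \cite{BrSh}. Shelah \cite{Sh846,Sh915} showed that $\Sp$ can have a gap, and then that it can have many gaps, using large cardinals. As far as we know, prescribed character spectra have not been obtained before from the consistency of $\ZFC$ alone.

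The usual way to omit a cardinal from a spectrum is the isomorphism of names argument of \cite{Blass}, which needs a very symmetric forcing. The usual way to obtain ultrafilters of small character is to choose ultrafilters along an iteration and diagonalize them, as in \cite{BlSh}, and these choices destroy the symmetry. We resolve the conflict in two steps. First, we force the ultrafilters instead of choosing them. If the group of symmetries is amenable, this can be done equivariantly and with the ccc. The reason is borrowed from topological dynamics, where a minimal flow of an amenable group carries an invariant measure of full support. Second, we use a locally solvable group of automorphisms of a tree of uncountable height. Its orbits on countable sequences are open. After passing to a generic set of branches, this is enough for a form of Blass's argument.

Some closure condition on $\Sigma$ is unavoidable (see Theorem~\ref{closure} and Corollary~\ref{negative}).

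\begin{thm*}
If $\spec$ contains $\aleph_1$ and is cofinal in $\aleph_{\w_{\w_1}}$, then it contains $\aleph_{\w_{\w_1}}$.
\end{thm*}

Thus the answer to the second part of \cite[Question 7.7]{BCFS} is negative in general, and positive for all sets without singular limit points. The lemma which we use to build maximal families also answers Questions 7.1 and 7.2 of \cite{BCFS} (see Corollary~\ref{mrowka}).

\begin{thm*}
There is in $\ZFC$ an infinite maximal ideal independent family whose ideal Mr\'owka space is first countable, and none of whose complemented filters is an ultrafilter.
\end{thm*}

We do not obtain a complete description of the possible spectra. The last section lists what is missing.

\section{Preliminaries}

Filters on $\w$ contain all cofinite sets and no finite set. A set $X$ is \emph{$\F$-null} if $\w\setminus X\in\F$, and \emph{$\F$-positive} otherwise. An ideal is \emph{generated} by a subfamily $\G$ if each of its members is almost covered by finitely many members of $\G$. We write $\cof([\mu]^{\kappa})$ for the cofinality of $([\mu]^{\le\kappa},\subseteq)$.

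Let $\A$ be ideal independent and $A\in\A$. The \emph{complemented filter} $\F(\A,A)$ is generated by the sets $A\setminus\bigcup\B$, where $\B\subseteq\A\setminus\{A\}$ is finite. The \emph{ideal Mr\'owka space} $\psi(\A)$ is $\w\cup\A$, where the points of $\w$ are isolated and the sets $\{A\}\cup F$, $F\in\F(\A,A)$, form a base at $A$. We use the following facts.
\begin{enumerate}
\item[(F1)] $\A$ is maximal iff every subset of $\w$ is almost covered by finitely many members of $\A$ or lies in a complemented filter \cite[Section 3]{BCFS}.
\item[(F2)] $\max\{\mathfrak d,\mathfrak u\}\le\smm$; see \cite{CGM} and \cite[Theorem 3.7]{BCFS}.
\item[(F3)] If $\A$ is maximal and $|\A|<\mathfrak c$, then all but finitely many of its complemented filters are ultrafilters \cite[Proposition 3.8]{BCFS}.
\item[(F4)] The character of a non-principal ultrafilter on $\w$ has uncountable cofinality \cite{BrSh}.
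\end{enumerate}

A \emph{measure} is a finitely additive probability measure on a Boolean algebra. A measure on a subalgebra extends to the whole algebra, and locally solvable groups are amenable (see \cite{TW}). Suppose that an amenable group $\Gamma$ acts on $\mathbb B$, and that $m'$ is a measure on $\mathbb B$ extending an invariant measure $m$ on an invariant subalgebra. Applying an invariant mean to the functions $\gamma\mapsto m'(\gamma b)$ gives an invariant measure $\bar m$ on $\mathbb B$ which extends $m$ and satisfies $\bar m(b)\ge\inf_\gamma m'(\gamma b)$. We call it the \emph{average} of $m'$.

Forcing notions are preorders, and $\RO(\PP)$ is the completion of $\PP$. Conditions in the Mathias forcing $\mathbb M(\F)$ are pairs $(\sigma,Y)\in2^{<\w}\times\F$. We put $(\sigma',Y')\le(\sigma,Y)$ if $\sigma'\supseteq\sigma$, $Y'\subseteq Y$, and every $n\ge|\sigma|$ with $\sigma'(n)=1$ lies in $Y$. The sequence $\sigma$ is the \emph{stem}. The generic set is a pseudo-intersection of $\F$. It is a Cohen real if $\F$ is the cofinite filter.

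\section{Discrete Families of Filters}

\begin{dfn}
A family $D=\{\F_i:i\in K\}$ of filters is \emph{strongly discrete} if there are $S_i\in\F_i$ such that $S_i$ is $\F_j$-null whenever $j\ne i$. By $\N(D)$ we denote the ideal of sets which are null for all members of $D$.
\end{dfn}

The next lemma pads the sets $S_i$ with null sets, much as in the proof of \cite[Theorem 3.5]{BCFS}.

\begin{lemma}\label{completion}
Let $D=\{\F_i:i\in K\}$ be infinite and strongly discrete. Suppose that
\begin{enumerate}
\item $\N(D)$ is generated by at most $|K|$ sets;
\item every set which is positive for infinitely many members of $D$ belongs to a member of $D$.
\end{enumerate}
Then there is a maximal ideal independent family $\A=\{A_i:i\in K\}$ with $\F(\A,A_i)=\F_i$ for all $i$.
\end{lemma}

Condition (2) is automatic if $D$ consists of ultrafilters.

\begin{proof}
List generators of $\N(D)$ as $\langle Z_i:i\in K\rangle$, each infinitely often, and put $A_i=S_i\cup Z_i$. Then $A_i\in\F_i$, while $A_j$ is $\F_i$-null for $j\ne i$. Hence the $A_i$ are distinct, $\A$ is ideal independent, and $\F(\A,A_i)\subseteq\F_i$. If $Y\in\F_i$, then $A_i\setminus Y\in\N(D)$. So this set is almost covered by finitely many $A_j$ with $j\neq i$, and $Y\in\F(\A,A_i)$.

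Suppose that $X$ belongs to no $\F_i$. By (2), the set $K_0$ of those $i$ for which $X$ is $\F_i$-positive is finite. Then $X\setminus\bigcup_{i\in K_0}S_i\in\N(D)$, so $X$ is almost covered by finitely many members of $\A$. By (F1), $\A$ is maximal.
\end{proof}

\begin{crl}\label{mrowka}
There is an infinite maximal ideal independent family $\A$ such that $\psi(\A)$ is homeomorphic to the Mr\'owka space of an almost disjoint family. In particular $\psi(\A)$ is first countable, and no $\F(\A,A)$ is an ultrafilter.
\end{crl}

\begin{proof}
By a theorem of Simon \cite{Simon} (see also \cite{GS}), there is an infinite almost disjoint family $\B$ such that every set which has infinite intersection with infinitely many members of $\B$ contains a member of $\B$.

We check that $|\B|=\mathfrak c$. Take distinct $B_n\in\B$ and infinite $C_n\subseteq B_n\setminus\bigcup_{m<n}B_m$ with $B_n\setminus C_n$ infinite. For each infinite $r\subseteq\w$, the set $\bigcup_{n\in r}C_n$ contains a member of $\B$. This member is not one of the $B_n$, so almost disjoint sets $r$ give different members.

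Now apply Lemma~\ref{completion} to the filters $\{X:B\subseteq^*X\}$, $B\in\B$.
\end{proof}

\begin{prp}\label{small}
An infinite cardinal $\kappa<\mathfrak c$ belongs to $\spec$ iff there is a strongly discrete set $D$ of $\kappa$ ultrafilters such that $\N(D)$ is generated by at most $\kappa$ sets.
\end{prp}

\begin{proof}
One direction is Lemma~\ref{completion}. For the other, let $\A$ be maximal of size $\kappa$, and let $D$ consist of those complemented filters which are ultrafilters. It is strongly discrete. By (F3), the set $\A_0$ of members of $\A$ whose filter is not in $D$ is finite.

If $X\in\N(D)$, then $X'=X\setminus\bigcup\A_0$ is null for all complemented filters. By (F1), $X'$ is almost covered by finitely many $A\in\A$. For each of them, $X'\cap A$ is almost covered by finitely many other members of $\A$. So $\N(D)$ is generated by $\A_0$ together with the intersections of two distinct members of $\A$.
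\end{proof}

\begin{thm}\label{closure}
Suppose $\aleph_1\in\spec$. Let $\nu$ be a limit point of $\spec$ of cofinality $\w_1$ such that $\cof([\mu]^\w)\le\nu$ for all $\mu<\nu$. Then $\nu\in\spec$.
\end{thm}

\begin{proof}
By (F2), $\mathfrak d=\mathfrak u=\aleph_1$. Let $\{B_\beta:\beta<\w_1\}$ be a base of an ultrafilter $\U$. Recursively choose infinite sets $S_\alpha\notin\U$, $\alpha<\w_1$, which are pairwise almost disjoint and satisfy $S_\alpha\subseteq^*B_\beta$ for $\beta\le\alpha$. This is possible because a countable subfamily of $\U$ has a pseudo-intersection outside $\U$.

Fix an increasing sequence $\langle\kappa_\alpha:\alpha<\w_1\rangle$ in $\spec$ with supremum $\nu$. By Proposition~\ref{small} there is a strongly discrete set $D_\alpha$ of $\kappa_\alpha$ ultrafilters containing $S_\alpha$, such that $\N(D_\alpha)\cap\mathcal P(S_\alpha)$ is generated by a family $\G_\alpha$ of size at most $\kappa_\alpha$. The set $D=\bigcup_\alpha D_\alpha$ is strongly discrete and has size $\nu$. By Lemma~\ref{completion}, it suffices to generate $\N(D)$ by $\nu$ sets.

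No member of $\U$ is in $\N(D)$, so each $X\in\N(D)$ is almost disjoint from some $B_\beta$. Fix $\beta$, and choose pairwise disjoint cofinite subsets $S'_\alpha$ of $S_\alpha$, $\alpha<\beta$. The complement of $B_\beta\cup\bigcup_{\alpha<\beta}S'_\alpha$ is in $\N(D)$. For a countable family $u=\{G_n:n\in\w\}\subseteq\bigcup_{\alpha<\beta}\G_\alpha$ and $f:\beta\to\w$ put
$$Z_{u,f}=\bigcup_{\alpha<\beta}\Big((S'_\alpha\setminus B_\beta)\cap\Big(f(\alpha)\cup\bigcup\{G_n:n<f(\alpha),\ G_n\in\G_\alpha\}\Big)\Big).$$
Then $Z_{u,f}\in\N(D)$. Let $u$ range over a cofinal family of countable sets, each with a fixed enumeration, and let $f$ range over a pointwise dominating family of size $\aleph_1$. We obtain at most $\nu$ sets, and for every $X\in\N(D)$ one of them contains $(X\setminus B_\beta)\cap\bigcup_{\alpha<\beta}S'_\alpha$. Taking all $\beta<\w_1$ gives the required generators.
\end{proof}

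\begin{crl}\label{negative}
Let $\nu=\aleph_{\w_{\w_1}}$. If $\spec$ contains $\aleph_1$ and is cofinal in $\nu$, then $\nu\in\spec$. In particular, $\spec$ is never the set of all regular uncountable cardinals $\le\nu^+$.
\end{crl}

\begin{proof}
Shelah proved that $\cof([\aleph_\delta]^{|\delta|})<\aleph_{|\delta|^{+4}}$ for every limit ordinal $\delta<\aleph_\delta$ (see \cite[Section 7]{AM}). Given $\mu<\nu$, take a countable limit ordinal $\xi$ with $\mu\le\aleph_{\w_\xi}$. Then
$$\cof([\mu]^\w)\le\cof([\aleph_{\w_\xi}]^{\aleph_\xi})\cdot\cof([\aleph_\xi]^\w)<\nu,$$
so Theorem~\ref{closure} applies.
\end{proof}

\section{Equivariant Iterations}\label{iterations}

Fix a regular uncountable cardinal $\theta$. In this section we build a ccc iteration of length $\theta$ on which a large amenable group acts.

Let $C=2^{\w_1}$ and let $T$ be the disjoint union of $C$ and $C\times C$. The members of $C$ are called \emph{classes}. The members of $T_x=\{x\}\times C$ are the \emph{points} of the class $x$. A set $s\subseteq T$ is \emph{closed} if it contains the class of each of its points.

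Identify a point $(x,y)$ with the concatenation $x^\frown y\in2^{\w_1\cdot2}$, and add binary sequences modulo $2$. For $\alpha<\w_1\cdot2$, let $\Gamma_\alpha$ be the abelian group of all maps
$$v\mapsto v+h(v\rest\alpha),$$
where $h:2^\alpha\to2^{\w_1\cdot2}$ has values vanishing on $\alpha$. These maps are tree automorphisms, so they also act on the classes. Let $\Gamma$ be the group generated by all the $\Gamma_\alpha$.

An ordinal $\alpha<\w_1$ \emph{separates} $s\subseteq T$ if $x\rest\alpha\ne x'\rest\alpha$ for distinct classes $x,x'\in s$, and $y\rest\alpha\ne y'\rest\alpha$ for distinct points $(x,y),(x,y')\in s$. A countable set is separated by all large enough $\alpha$. For closed $s$, a map $\varphi:s\to T$ is \emph{$\alpha$-small} if it sends each class $x$ to a class with $\varphi(x)\rest\alpha=x\rest\alpha$, and each point $(x,y)$ to a point $(\varphi(x),y')$ with $y'\rest\alpha=y\rest\alpha$.

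\begin{lemma}\label{group}
The group $\Gamma$ is amenable. If $\alpha$ separates a closed set $s$, then every $\alpha$-small map on $s$ extends to a member of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\alpha<\beta$, let $\gamma\in\Gamma_\alpha$, and let $\delta\in\Gamma_\beta$ be given by $h$. Then $\gamma=\gamma^{-1}$ and $\gamma\delta\gamma(v)=v+h(\gamma(v)\rest\beta)$. Since $\gamma(v)\rest\beta$ depends only on $v\rest\beta$, we have $\gamma\delta\gamma\in\Gamma_\beta$. So $\Gamma_\alpha$ normalizes $\Gamma_\beta$. By induction, finitely many of the $\Gamma_\alpha$ generate a solvable group. Hence $\Gamma$ is locally solvable.

To extend an $\alpha$-small map, first correct the second coordinates by a member of $\Gamma_{\w_1+\alpha}$. Then correct the first coordinates by a member of $\Gamma_\alpha$.
\end{proof}

Treat the members of $T$ and the ordinals below $\theta$ as urelements. Let $H$ be the least collection which contains them and all of its own countable subsets. The members of $H$ are called \emph{codes}. Finite and countable sequences of codes are codes in the usual way. The \emph{support} $\supp(a)$ of a code $a$ is the least closed set containing the members of $T$ which occur in $a$. It is countable. Any map $\varphi:\supp(a)\to T$ acts on $a$ by substitution. In particular $\Gamma$ acts on $H$, and $\gamma a$ depends only on $\gamma\rest\supp(a)$. For closed $I\subseteq T$ let $H(I)$ be the set of codes with support in $I$. Then $|H(I)|\le(|I|+\theta)^{\aleph_0}$.

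\begin{dfn}
A \emph{measured forcing} is a forcing $\PP\subseteq H$ on which $\Gamma$ acts by automorphisms, together with a strictly positive invariant measure on $\RO(\PP)$. A \emph{measured extension} of $\PP$ is a measured forcing which has $\PP$ as a regular suborder and whose measure extends that of $\PP$.
\end{dfn}

A measured forcing is ccc. So every subset of $\w$ in the extension has a \emph{real name}: a sequence $X=\langle X_n:n\in\w\rangle$ of countable subsets of $\PP$, interpreted as $\{n:X_n\cap G\ne\emptyset\}$. Real names are codes.

Let $J\subseteq H$ be invariant. A family $\langle\dot{\mathcal X}_j:j\in J\rangle$ of names for subsets of $\mathcal P(\w)$ is \emph{equivariant} if
$$p\Vdash X\in\dot{\mathcal X}_j\iff\gamma p\Vdash\gamma X\in\dot{\mathcal X}_{\gamma j}$$
for all $\gamma$, $p$, $j$ and real names $X$. In two-step iterations we identify $p$ with $(p,1)$, and we tag the new conditions with an ordinal below $\theta$ to keep them apart from the old ones.

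The next lemma is the point at which amenability is essential.

\begin{lemma}\label{ultra}
Let $\PP$ be measured, and let $\langle\dot\J_j:j\in J\rangle$ be an equivariant family of names for proper ideals on $\w$. There is a measured extension $\PP'$ with an equivariant family $\langle\dot\U_j:j\in J\rangle$ of $\PP'$-names such that $\dot\U_j$ is forced to be an ultrafilter of the algebra $\mathcal P(\w)\cap V^{\PP}$ disjoint from $\dot\J_j$.
\end{lemma}

\begin{proof}
In $V^\PP$ let $\mathbb A$ be the free product of the algebras $\mathcal P(\w)/\J_j$. Its elements are named by finite Boolean terms $\tau$ in pairs $(j,X)$, where $X$ is a real name. These terms are codes. For a set $\K$ of pairs $(p,\tau)$, let $\K[G]$ be the ideal of $\mathbb A$ generated by $\{\tau:(p,\tau)\in\K\hbox{ for some }p\in G\}$. By Zorn's lemma there is a set $\K$ which is maximal among the $\Gamma$-invariant sets for which $\K[G]$ is forced to be proper. Let
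$$\PP'=\{(p,\tau):p\Vdash\tau\notin\K[G]\},$$
ordered as a dense part of $\PP*(\mathbb A/\K[G])^+$. The group acts on $\PP'$ by automorphisms. The generic ultrafilter on $\mathbb A$ restricts to ultrafilters $\U_j$ on the factors, and these are equivariant.

Let $m$ be the measure of $\PP$, and let $\bar m$ be the average of some extension of $m$ to $\RO(\PP')$. It remains to show that $\bar m$ is strictly positive. Let $(p,\tau)\in\PP'$. Then $(p,\tau)\notin\K$, so by maximality its orbit cannot be added to $\K$. Hence there are $q\in\PP$ and $\gamma_1,\dots,\gamma_k\in\Gamma$ such that $q$ forces
$$\gamma_1p,\dots,\gamma_kp\in G\quad\hbox{and}\quad\gamma_1\tau\vee\dots\vee\gamma_k\tau=1\mod\K[G].$$
In $\RO(\PP')$ this gives $q\le\bigvee_{l\le k}\gamma_l(p,\tau)$. By invariance, $k\cdot\bar m(p,\tau)\ge m(q)>0$.
\end{proof}

The next two lemmas are invariant versions of facts about iterations of algebras with measure; compare Kamburelis \cite{Kam}.

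\begin{lemma}\label{mathias}
Let $\PP$ be measured, and let $\langle\dot\F_j:j\in J\rangle$ be an equivariant family of names for filters. Let $\dot{\mathbb Q}$ name the finite support product of the forcings $\mathbb M(\F_j)$. Then $\PP*\dot{\mathbb Q}$ is equivalent to a measured extension of $\PP$, in which each $\gamma\in\Gamma$ sends the name of the $j$-th generic set to that of the $\gamma j$-th.
\end{lemma}

\begin{proof}
Let $\PP'$ consist of the pairs $(p,f)$, where $f$ is a finite partial function on $J$, $f(j)=(\sigma_j,Y_j)$, $\sigma_j\in2^{<\w}$, and $Y_j$ is a real name with $p\Vdash Y_j\in\dot\F_j$. The group acts on $\PP'$ as required.

For $h:J\to2^{<\w}$, the conditions of $\mathbb Q$ whose stems agree with $h$ form a centered set. Take a $\PP$-name for an ultrafilter on $\RO(\mathbb Q)$ containing them. It induces a Boolean homomorphism $r_h:\RO(\PP')\to\RO(\PP)$ which is the identity on $\RO(\PP)$. Moreover $r_h(p,f)\ge p$ whenever the stems of $f$ agree with $h$.

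Let $\pi$ be a measure on all subsets of $(2^{<\w})^J$ under which the values $h(j)$ are independent and $h(j)=\sigma$ has probability $2^{-2|\sigma|-1}$. With $m$ the measure of $\PP$, put $m'(b)=\int m(r_h(b))\,d\pi(h)$. Then $m'$ extends $m$, and
$$m'(p,f)\ge m(p)\prod_{j\in\dom f}2^{-2|\sigma_j|-1}.$$
The right side is positive and constant on the orbit of $(p,f)$. So the average of $m'$ is strictly positive.
\end{proof}

\begin{lemma}\label{limit}
The union of a chain of measured extensions carries a measure which makes it a measured extension of each member of the chain.
\end{lemma}

\begin{proof}
Each member is a regular suborder of the union. The union of the measures is invariant and strictly positive on a dense subalgebra of the completion. Extend it and take the average.
\end{proof}

We turn to the iteration. Let $\PP_0$ add a Cohen real $c_v\subseteq\w$ for each point $v$, by Lemma~\ref{mathias}. Fix a bijection between $2^{<\w}$ and $\w$, and let $g_v(n)$ be the number of the first $n$ bits of $c_v$. The functions $g_v:\w\to\w$ are injective, and their ranges are pairwise almost disjoint.

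For a finite partial function $\varepsilon$ from the points to $2$, let $c^\varepsilon$ be the intersection of the sets $c_v$ with $\varepsilon(v)=1$ and the sets $\w\setminus c_v$ with $\varepsilon(v)=0$.

\begin{dfn}
Let $x$ be a class. A set $X\subseteq\w$ is \emph{$x$-large} if there is a countable $E\subseteq T_x$ such that $X\cap c^\varepsilon$ is infinite whenever $\dom\varepsilon\subseteq T_x\setminus E$. Otherwise $X$ is \emph{$x$-small}.
\end{dfn}

The $x$-small sets form an ideal, since witnesses for two sets can be chosen with disjoint domains. This ideal contains the finite sets, and it is proper by the genericity of the $c_v$. Largeness is absolute between ccc extensions, because $E$ can be taken in the ground model.

\begin{lemma}\label{large}
Let $\PP$ be a measured extension of $\PP_0$ and let $X_1,\dots,X_k$ be real names. Suppose that $\dom\varepsilon\subseteq T_x$ is disjoint from their supports. Then $\PP$ forces that if $\bigcap_lX_l$ is $x$-large, then $c^\varepsilon\cap\bigcap_lX_l$ is infinite.
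\end{lemma}

\begin{proof}
Suppose that $q$ forces the opposite. By Lemma~\ref{group} there are $\gamma_i\in\Gamma$, $i<\w_1$, which fix $x$ and all the $X_l$, such that the sets $\dom(\gamma_i\varepsilon)$ are pairwise disjoint. Each $\gamma_iq$ forces that $\bigcap_lX_l$ is $x$-large and almost disjoint from $c^{\gamma_i\varepsilon}$. By the ccc, some condition forces that uncountably many $\gamma_iq$ lie in the generic filter. It forces $\bigcap_lX_l$ to be both $x$-large and $x$-small.
\end{proof}

We define a chain $\langle\PP_\zeta:\zeta\le\theta\rangle$ of measured extensions, taking unions at limits. Write $V_\zeta$ for the extension by $\PP_\zeta$. Stage $\zeta$ adds sets $z_\zeta$, $W_{x,\zeta}$ and $w_{x,s,\zeta}$, where $x$ is a class and $s$ is a countable subset of $T_x$. We maintain the following in $V_\zeta$.
\begin{enumerate}
\item[$(*)_\zeta$] Finite intersections of the sets $z_\eta$, $\eta<\zeta$, are infinite. For each $x$, finite intersections of the sets $w_{x,s,\eta}$, $\eta<\zeta$, are $x$-large.
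\end{enumerate}
The passage from $\PP_\zeta$ to $\PP_{\zeta+1}$ has three steps.

\medskip
\emph{Step 1.} By $(*)_\zeta$ and one application of Lemma~\ref{ultra}, add non-principal ultrafilters $\U_\zeta$ and $\V_{x,\zeta}$, $x\in C$, of the algebra $\mathcal P(\w)\cap V_\zeta$. We require that $\U_\zeta$ contain all $z_\eta$ with $\eta<\zeta$. We require that $\V_{x,\zeta}$ contain all $w_{x,s,\eta}$ with $\eta<\zeta$, and consist of $x$-large sets.

\medskip
\emph{Step 2.} By one application of Lemma~\ref{mathias}, add:
\begin{itemize}
\item a Cohen real, whose index is fixed by $\Gamma$;
\item for each $x$, a generic set $W_{x,\zeta}$ for the filter generated by those $Y\in V_\zeta$ with $g_v^{-1}[Y]\in\U_\zeta$ for all $v\in T_x$;
\item for each $x$ and $s$, a generic set $w_{x,s,\zeta}$ for the filter generated by those members of $\V_{x,\zeta}$ which have a real $\PP_\zeta$-name $X$ with $\supp(X)\cap T_x\subseteq s$.
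\end{itemize}

\medskip
\emph{Step 3.} By Lemma~\ref{mathias}, add a generic set $z_\zeta$ for the filter generated by $\U_\zeta$ and all the sets $g_v^{-1}[W_{x,\zeta}]$, where $x\in C$ and $v\in T_x$.

\medskip
All the families of names used here are equivariant. Let us check that the filter in Step 3 is proper. Take $A\in\U_\zeta$, points $v_l\in T_{x_l}$ for $l\le k$, and a condition of Step 2 with side sets $Y_{x_l}$. The set $A\cap\bigcap_lg_{v_l}^{-1}[Y_{x_l}]$ contains a member of $\U_\zeta$, so it is infinite. For any large $n$ in it, the condition can be extended to put $g_{v_l}(n)$ into $W_{x_l,\zeta}$ for all $l$.

Next we check $(*)_{\zeta+1}$. The first part holds because $z_\zeta\subseteq^*z_\eta$ for $\eta<\zeta$. For the second part, it suffices to show that $A\cap\bigcap_{l\le k}w_{x,s_l,\zeta}$ is $x$-large for every $A\in\V_{x,\zeta}$. Let $E$ be the union of the sets $s_l$ and the part of $T_x$ in the support of a real $\PP_\zeta$-name for $A$. Let $\dom\varepsilon\subseteq T_x\setminus E$, and take a condition of Step 2 with side sets $Y_l$ at the indices $(x,s_l)$. The set $A\cap\bigcap_lY_l$ almost contains a finite intersection of members of $\V_{x,\zeta}$ which have names with supports disjoint from $\dom\varepsilon$. By Lemma~\ref{large} it has infinite intersection with $c^\varepsilon$. Any large element of this intersection can be put into all the $w_{x,s_l,\zeta}$. So $E$ witnesses largeness. Limit stages preserve $(*)$.

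Put $\PP=\PP_\theta$. Every real $\PP$-name is a $\PP_\zeta$-name for some $\zeta<\theta$.

\begin{prp}\label{properties}
The forcing $\PP$ forces the following, for every class $x$ and every $\zeta<\theta$.
\begin{enumerate}
\item The sets $z_\eta$, $\eta<\theta$, generate an ultrafilter $\U$.
\item $z_\zeta\subseteq^*g_v^{-1}[W_{x,\zeta}]$ for all $v\in T_x$.
\item If $X\in V_\zeta$, then either $X\cap W_{x,\zeta}$ is finite, or $z_\zeta\subseteq^*g_v^{-1}[X]$ for some $v\in T_x$.
\item The sets $w_{x,s,\eta}$ generate an ultrafilter $\V_x$ consisting of $x$-large sets. If a member $X$ of $\V_x$ has a real $\PP_\zeta$-name whose support meets $T_x$ inside $s$, then $w_{x,s,\zeta}\subseteq^*X$.
\end{enumerate}
\end{prp}

\begin{proof}
Every member of $\U_\zeta$ almost contains $z_\zeta$, and every member of $\V_{x,\zeta}$ almost contains some $w_{x,s,\zeta}$. Hence the ultrafilters $\U_\zeta$ increase with $\zeta$, and so do the $\V_{x,\zeta}$. Their unions are $\U$ and $\V_x$, which gives (1) and (4). Item (2) holds by Step 3. For (3), suppose that $g_v^{-1}[X]\notin\U_\zeta$ for all $v\in T_x$. Then $\w\setminus X$ is in the filter for which $W_{x,\zeta}$ is generic.
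\end{proof}

\section{Realizing a Prescribed Spectrum}

Assume $\GCH$ in $V$, and fix an admissible set $\Sigma$. Let $\theta=\min\Sigma$ and $\lambda=\max\Sigma$. Note that $\cf\lambda>\w$. Let $\xi\mapsto\kappa_\xi$ map $\lambda$ onto $\Sigma$, and put
$$\Lambda=\lambda\cup\{(\xi,\eta):\xi<\lambda,\ \eta<\kappa_\xi\}.$$
Force with countable partial functions from $\Lambda\times\w_1$ to $2$. This adds distinct sequences $e_i\in2^{\w_1}$, $i\in\Lambda$. Call the extension $V'$. The forcing is $\sigma$-closed and $\aleph_2$-cc. So cofinalities are preserved, $\CH$ holds in $V'$, and $\kappa^{\aleph_0}=\kappa$ in $V'$ whenever $\cf\kappa>\w$.

From now on we work in $V'$. Give $C$ the topology in which a basic open set prescribes a countable initial segment. For $\ell\le\w$, a \emph{box} in $C^\ell$ is a set obtained by prescribing, for some $\alpha<\w_1$, the restrictions to $\alpha$ of all coordinates. By $\CH$ there are at most $\aleph_1$ boxes. A set $\D$ of boxes is \emph{dense below} a box $O$ if every box inside $O$ contains a member of $\D$.

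\begin{lemma}\label{generic}
\begin{enumerate}
\item Every non-empty open subset of $C$ contains $\lambda$ many $e_\xi$ with $\xi<\lambda$. For each $\xi$, it contains $\kappa_\xi$ many $e_{(\xi,\eta)}$.
\item Let $\D$ be dense below $O\subseteq C^\ell$. There is $\Lambda_0\subseteq\Lambda$ of size at most $\aleph_1$ with the following property. If $u:\ell\to\Lambda\setminus\Lambda_0$ is injective and $\langle e_{u(n)}:n<\ell\rangle\in O$, then this sequence lies in a member of $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Split the relevant set of indices, in $V$, into the maximal number of uncountable pieces. By genericity each piece contains an index as required.

(2) By the $\aleph_2$-cc, $\D$ is coded in $V[\langle e_i:i\in\Lambda_0\rangle]$ for some $\Lambda_0\in V$ of size at most $\aleph_1$. Every $u$ belongs to $V$. If its range misses $\Lambda_0$, then $\langle e_{u(n)}:n<\ell\rangle$ is generic over that model for the forcing of boxes.
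\end{proof}

Define $\iota(\xi)=e_\xi$ and $\iota(\xi,\eta)=(e_\xi,e_{(\xi,\eta)})$, and let $I=\iota[\Lambda]$. This is a closed subset of $T$ of size $\lambda$. For every $\kappa\in\Sigma$ it has a class $x$ with $|I\cap T_x|=\kappa$. Let $\PP$ be the forcing of Section~\ref{iterations}, constructed in $V'$, and put $\PP(I)=\PP\cap H(I)$.

\begin{lemma}\label{sub}
\begin{enumerate}
\item For all $a\in H(I)$ and $b\in H$ there is $\gamma\in\Gamma$ which fixes $\supp(a)$ pointwise and satisfies $\gamma b\in H(I)$.
\item $\PP(I)$ is a regular suborder of $\PP$.
\item Each of the sets $c_v$, $z_\zeta$, $W_{x,\zeta}$, $w_{x,s,\zeta}$ whose indices lie in $H(I)$ has a real name in $H(I)$. So does the Cohen real of each Step 2.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha$ separate $\supp(a)\cup\supp(b)$. By Lemma~\ref{generic}(1) there is an $\alpha$-small map from this set into $I$ which is the identity on $\supp(a)$. Extend it by Lemma~\ref{group}.

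(2) By (1), members of $\PP(I)$ which are compatible in $\PP$ are compatible in $\PP(I)$. So a maximal antichain $A$ of $\PP(I)$ is countable, and $A\in H(I)$. If some $q\in\PP$ were incompatible with all its members, then (1) would give such a $q$ in $\PP(I)$.

(3) Take any real name for the set, and move it into $H(I)$ by some $\gamma$ which fixes the indices. By equivariance the result names the same set.
\end{proof}

Let $G$ be $\PP$-generic over $V'$. Our model is
$$M=V'[G\cap\PP(I)].$$
It is a ccc extension of $V'$, and its reals are the interpretations of the real names in $H(I)$. There are $\lambda^{\aleph_0}=\lambda$ such names, and the sets $c_v$ with $v\in I$ are distinct. So $\mathfrak c=\lambda$ in $M$. Any family of fewer than $\theta$ infinite sets in $M$ is contained in some $V_\zeta$, and the Cohen real of stage $\zeta$ splits all its members. So $\mathfrak u\ge\theta$ in $M$.

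\begin{prp}\label{include}
In $M$, every $\kappa\in\Sigma$ belongs to $\spec$. If $\cf\kappa>\w$, then also $\kappa\in\Sp$.
\end{prp}

\begin{proof}
Fix a class $x\in I$ such that $I_x=I\cap T_x$ has size $\kappa$. By Lemma~\ref{sub}(3), the sets $z_\zeta$ generate the ultrafilter $\U\cap M$ in $M$. Let $D$ consist of its images under the maps $g_v$, $v\in I_x$. The ranges of the $g_v$ are almost disjoint, so $D$ is a strongly discrete set of $\kappa$ ultrafilters. By Proposition~\ref{properties}(2), each $\w\setminus W_{x,\zeta}$ belongs to $\N(D)$.

We show that these $\theta$ sets generate $\N(D)$ in $M$. Let $X\in H(I)$ be a real $\PP_\zeta$-name and let $q\in\PP(I)$. By Proposition~\ref{properties}(3), some $q'\le q$ in $\PP$ either forces that $X\cap W_{x,\zeta}$ is finite, or forces $z_\zeta\subseteq^*g_v^{-1}[X]$ for a specific $v\in T_x$. By Lemma~\ref{sub}(1) we can move $q'$ and $v$ into $H(I)$ while fixing $q$, $X$ and $x$. So the conditions which force the first alternative, or the second with $v\in I_x$, are dense in $\PP(I)$. For a member of $\N(D)$ the second alternative is impossible. Since $\theta\le\kappa$, Lemma~\ref{completion} gives $\kappa\in\spec$.

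Now let $\cf\kappa>\w$. By Proposition~\ref{properties}(4), the ultrafilter $\V_x\cap M$ is generated by the sets $w_{x,s,\zeta}$, where $\zeta<\theta$ and $s\in V'$ is a countable subset of $I_x$. This family belongs to $M$ and has size at most $\kappa^{\aleph_0}\cdot\theta=\kappa$. On the other hand, let $\B\subseteq\V_x\cap M$ have size less than $\kappa$. In $V'[G]$, choose for each member of $\B$ a countable set witnessing that it is $x$-large. Some $v\in I_x$ lies outside all these sets. Then $c_v\in M$ splits every member of $\B$, so $\B$ is not a base. Thus $\V_x\cap M$ has character $\kappa$.
\end{proof}

The remaining cardinals are omitted from both spectra for a single reason.

\begin{thm}\label{covers}
Let $\nu$ be a cardinal with $\theta<\nu<\lambda$ and $\nu\notin\Sigma$. In $M$, every cover of $\mathcal P(\w)$ by $\nu$ Borel sets has a subcover of size less than $\nu$.
\end{thm}

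\begin{proof}
Let $p\in\PP(I)$ force, in $\PP(I)$, that the Borel sets $B_j$, $j<\nu$, cover $\mathcal P(\w)$. We identify $B_j$ with a real name in $H(I)$ for a Borel code. For conditions and names in $H(I)$, the relation $q\Vdash X\notin B_j$ is the same in $\PP(I)$ and in $\PP$. In $\PP$ it is preserved when a member of $\Gamma$ is applied to $q$, $X$ and $B_j$. Let $S=\bigcup_{j<\nu}\supp(B_j)$. This is a closed set of size at most $\nu$.

In $V'$ choose an elementary submodel $\MM$ of a large enough initial part of the universe such that:
\begin{itemize}
\item $\MM$ contains $\PP$, $p$, $\iota$, $\langle\kappa_\xi:\xi<\lambda\rangle$ and $\langle B_j:j<\nu\rangle$;
\item $|\MM|<\nu$, $\theta\subseteq\MM$, and $\MM$ is closed under countable sequences;
\item $\kappa\subseteq\MM$ for every $\kappa\in\Sigma\cap\MM$ below $\nu$.
\end{itemize}
This is where admissibility is used. Let $\mu=\sup(\Sigma\cap\nu)$. If $\mu<\nu$, then $\cf\mu>\w$, since otherwise $\mu$ and $\mu^+$ would belong to $\Sigma\cap\nu$. So we can take $\MM\supseteq\mu$ of size $\mu$. If $\mu=\nu$, then $\nu$ is a regular limit cardinal and $\rho^{\aleph_0}<\nu$ for all $\rho<\nu$. So we can take $\MM$ with $\MM\cap\nu\in\nu$.

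We show that $p$ forces the sets $B_j$, $j\in\MM$, to cover $\mathcal P(\w)$. Otherwise there are $q\le p$ in $\PP(I)$ and a real name $X\in H(I)$ with
\begin{equation}\label{bad}
q\Vdash X\notin B_j\quad\hbox{for all }j\in\MM\cap\nu.
\end{equation}
Let $s=\supp(p,q,X)$ and $r=s\cap\MM$. Then $r$ is closed, $r\in\MM$ and $\supp(p)\subseteq r$. List $s\setminus r$ without repetitions as $\langle\iota(u(n)):n<\ell\rangle$, where $\ell\le\w$. No $u(n)$ belongs to $\MM$. Let $\alpha$ separate $s$, and let $O$ be the box of all $\bar y\in C^\ell$ with $y_n\rest\alpha=e_{u(n)}\rest\alpha$ for all $n$.

Each $\bar y\in O$ determines an $\alpha$-small map $\varphi_{\bar y}$ on $s$, as follows. It is the identity on $r$. If $\iota(u(n))$ is a class, it is sent to $y_n$. If $\iota(u(n))$ is a point of the class $x$, it is sent to $(\varphi_{\bar y}(x),y_n)$. Put $q_{\bar y}=\varphi_{\bar y}q$ and $X_{\bar y}=\varphi_{\bar y}X$. By Lemma~\ref{group}, $q_{\bar y}$ is a condition of $\PP$ below $p$, and $X_{\bar y}$ is a real name. For $\bar y=\langle e_{u(n)}:n<\ell\rangle$ we get back $q$ and $X$.

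The function $\bar y\mapsto(q_{\bar y},X_{\bar y})$ belongs to $\MM$. Indeed, let $\bar y^0\in O$ have all coordinates equal to zero from $\alpha$ on. By $\CH$ and the closure of $\MM$, the set $\varphi_{\bar y^0}[s]$, its induced listing, and the code $(q_{\bar y^0},X_{\bar y^0})$ belong to $\MM$. The function is definable from these and $r$, $\alpha$.

Let $\D$ be the set of boxes $O'\subseteq O$ for which there is $j<\nu$ such that
$$q_{\bar y}\nVdash X_{\bar y}\notin B_j\quad\hbox{for all }\bar y\in O'.$$
Then $\D\in\MM$.

\begin{clm*}
$\D$ is dense below $O$.
\end{clm*}

\begin{proof}
Let $O'\subseteq O$ be a box. We choose $\bar y^*\in O'$ so that $\varphi=\varphi_{\bar y^*}$ maps $s\setminus r$ into $I\setminus S$, using Lemma~\ref{generic}(1). The classes of $s\setminus r$ can be sent to classes of $I\setminus S$, as $\lambda>\nu$. Their points can then be sent into $I$, and the images are outside $S$ because $S$ is closed. Finally consider a point of $s\setminus r$ whose class $e_\xi$ is in $r$. Here $\xi\in\MM$, while the point is not in $\MM$. By the choice of $\MM$ we have $\kappa_\xi\ge\nu$, and so $\kappa_\xi>\nu$. Hence this point too can be sent into $I\setminus S$.

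Now $q_{\bar y^*}\le p$ belongs to $\PP(I)$, and $X_{\bar y^*}\in H(I)$. Since $p$ forces that the $B_j$ form a cover, there is $j<\nu$ with $q_{\bar y^*}\nVdash X_{\bar y^*}\notin B_j$. Let $t=\supp(B_j)$, so that $t\cap\varphi[s]\subseteq r$. Choose $\beta$ which separates $t\cup\varphi[s]$ and is so large that the box
$$O''=\{\bar y:y_n\rest\beta=y^*_n\rest\beta\hbox{ for all }n<\ell\}$$
is inside $O'$. For $\bar y\in O''$, the union of the identity on $t$ and $\varphi_{\bar y}\circ\varphi^{-1}$ is a $\beta$-small map on $t\cup\varphi[s]$. By Lemma~\ref{group} it extends to some $\gamma\in\Gamma$. This $\gamma$ fixes $B_j$ and sends $(q_{\bar y^*},X_{\bar y^*})$ to $(q_{\bar y},X_{\bar y})$. Hence $j$ witnesses that $O''\in\D$.
\end{proof}

By elementarity, the set $\Lambda_0$ given for $\D$ by Lemma~\ref{generic}(2) can be found in $\MM$. Then $\Lambda_0\subseteq\MM$, so the range of $u$ misses $\Lambda_0$. Therefore $\langle e_{u(n)}:n<\ell\rangle$ lies in a box $O'\in\D$. All boxes belong to $\MM$, so some $j\in\MM$ witnesses that $O'\in\D$. For this $j$ we have $q\nVdash X\notin B_j$, contrary to \eqref{bad}.
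\end{proof}

\begin{thm}\label{main}
Assume $\GCH$ and let $\Sigma$ be admissible. There is a cofinality preserving generic extension in which $\mathfrak c=\max\Sigma$, $\spec=\Sigma$ and $\Sp=\{\kappa\in\Sigma:\cf\kappa>\w\}$.
\end{thm}

\begin{proof}
Work in $M$. We have $\theta\le\mathfrak u\le\smm$ and $\mathfrak c=\lambda$, so both spectra lie in $[\theta,\lambda]$. In view of Proposition~\ref{include} and (F4), it remains to exclude from both spectra each $\nu\notin\Sigma$ with $\theta<\nu<\lambda$.

Suppose that $\A$ is a maximal ideal independent family of size $\nu$. By (F1), $\mathcal P(\w)$ is covered by the $\nu$ Borel sets
$$\{X:X\subseteq^*\textstyle\bigcup\B\}\quad\hbox{and}\quad\{X:A\setminus\textstyle\bigcup\B\subseteq^*X\},$$
where $\B\subseteq\A$ is finite and $A\in\A\setminus\B$. By Theorem~\ref{covers}, the sets defined from some subfamily $\A_0$ of size less than $\nu$ already form a cover. But by ideal independence, a member of $\A\setminus\A_0$ lies in none of them.

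Suppose that $\B$ is a base of size $\nu$ for an ultrafilter. Then $\mathcal P(\w)$ is covered by the Borel sets $\{X:B\subseteq^*X\hbox{ or }B\subseteq^*\w\setminus X\}$, $B\in\B$. A smaller subcover gives a smaller base, so the character of the ultrafilter is less than $\nu$.
\end{proof}

The first assertion of the corollary in the introduction is a special case. For the second, take $\Sigma=\{\aleph_n:n\in u\}\cup\{\aleph_\w,\aleph_{\w+1}\}$ if $u\neq\emptyset$, and $\Sigma=\{\aleph_{\w+1}\}$ otherwise.

\section{Conclusion and Open Questions}

Theorem~\ref{main} leaves two gaps. The first is at the bottom of the spectrum. Our group fixes the stages of the iteration, and so the length $\theta$ always belongs to both spectra.

\begin{question}
Does Theorem~\ref{main} remain true when $\min\Sigma$ is singular?
\end{question}

The second gap concerns the closure conditions. Theorem~\ref{closure} shows that some limit points of cofinality $\w_1$ cannot be omitted from $\spec$. We do not know whether the conditions at countable cofinality are necessary for $\spec$.

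\begin{question}
Is it consistent that $\aleph_n\in\spec$ for all $n\ge1$, while $\aleph_\w\notin\spec$? Is it consistent that $\aleph_\w\in\spec$, while $\aleph_{\w+1}\notin\spec$?
\end{question}

In our models the two spectra agree at all cardinals of uncountable cofinality. They need not agree in general: if $\mathfrak u<\mathfrak d$, then $\mathfrak u\in\Sp\setminus\spec$ by (F2).

\begin{question}
Is every member of $\spec$ of uncountable cofinality the character of an ultrafilter?
\end{question}

Finally, Questions 7.1 and 7.2 of \cite{BCFS} were motivated by the problem of Erd\H os and Shelah on completely separable maximal almost disjoint families; see \cite{Sh935}. The almost disjoint family in Corollary~\ref{mrowka} is not required to be maximal, and that problem remains open.

\end{document}
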